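# Conventional and anomalous mobility edges in one spectrum of a bounded quasiperiodic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anomalous mobility edges (AMEs) separate critical states from localized ones. In the exactly solvable single-orbital chains studied so far, they come from a divergent potential or from zeros of the hopping. Either feature removes all extended states, and with them any conventional mobility edge (ME). We prove that neither feature is needed. For every Diophantine frequency, every Gevrey-smooth function $\ell(E)$ and every small $s>0$, we construct a nearest-neighbour chain, close to the critical Aubry–André chain, whose Lyapunov exponent on the spectrum is exactly $\max\{s\ell(E),0\}$. Its states are extended where $\ell<0$, critical where $\ell=0$ and localized where $\ell>0$. Any finite sequence of these phases therefore occurs in one spectrum, with edges at prescribed energies that the spectrum approaches from both sides. The regularity is optimal on the Gevrey scale: analytic chains near the Aubry–André chain have no AME of this kind.

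***Introduction.–*** A one-dimensional quasiperiodic lattice can carry extended, localized or critical states. The Aubry–André (AA) chain [1] has one kind at each coupling. Its generalizations have MEs between extended and localized states [2], which have been established rigorously [3] by means of Avila's global theory [4]. AMEs were later found for divergent potentials [5] and for hopping amplitudes with zeros [6].

Banerjee, Padhi and Mishra [7] obtained both kinds of edge from the potential $\lambda\cos x/(1-\lambda\alpha\cos x)$: an ME for $\lambda\alpha<1$ and two AMEs for $\lambda\alpha\ge1$. These belong to different Hamiltonians, and the mechanism forces this. A divergent potential, like a vanishing hopping, excludes absolutely continuous spectrum [8].

Chains with internal states avoid the obstruction through zeros of individual matrix elements [9], and spectra with all three kinds of states have been proposed [9,10] and observed [11]. On the rigorous side, Wang and Zhou [12] proved critical–localized and critical–extended edges in two separate singular models. Three spectral types also coexist at Liouville frequencies [13], but there the singular continuous part is produced by frequency resonances at positive Lyapunov exponent.

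Here we prove that all these edges can occur together in a single-orbital chain with bounded potential and almost uniform hopping, at any Diophantine frequency. We do so by solving an inverse problem: the Lyapunov exponent is given, and the chain is constructed. Two earlier results point in this direction. Avila perturbed the critical AA chain to produce arbitrarily many alternations between subcritical and supercritical energies [4]. Izrailev and Krokhin prescribed the Lyapunov exponent of a correlated random chain to lowest order in the disorder [14]. A critical window requires the exponent to be prescribed exactly. We achieve this with the $\bar\partial$ method of integrable systems [15] and Dyn'kin's almost analytic extensions [16].

***Model.–*** Let $\theta_n=\theta+n\beta$, where $\beta$ is Diophantine: $\operatorname{dist}(k\beta,\mathbb Z)\ge c|k|^{-\tau}$ for $k\ne0$. The inverse golden ratio is an example. We consider

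$$(H_\theta\psi)_n=t(\theta_n)\psi_{n+1}+t(\theta_{n-1})\psi_{n-1}+v(\theta_n)\psi_n ,\tag{1}$$

with real 1-periodic functions $t>0$ and $v$. We write $\Sigma$ for the spectrum, $\gamma(E)$ for the Lyapunov exponent and $N(E)$ for the integrated density of states. The transfer matrix of $(\psi_n,\psi_{n-1})$ is $T(E,\theta_n)$.

The AA chain has $t=1$ and $v=2e^u\cos2\pi\theta$, and is critical at $u=0$. Its spectrum and integrated density of states are $\Sigma_u$ and $N_u$. Its transfer matrix at energy $z$ is

$$A(z,u,\theta)=\begin{pmatrix}z-2e^u\cos2\pi\theta&-1\\1&0\end{pmatrix}.\tag{2}$$

We measure smoothness by the Banach algebra norm

$$\|f\|_{\sigma,\rho}=\sum_k|\hat f_k|\,e^{\rho|k|^{1/\sigma}} .$$

It describes Gevrey functions for $\sigma>1$ and analytic functions for $\sigma=1$. A *profile of class* $\sigma>1$ is a compactly supported function $\ell:\mathbb R\to\mathbb R$ with $|\ell^{(n)}|\le M^{n+1}(n!)^\sigma$ for some $M$ and all $n$.

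An open interval that meets $\Sigma$ is called

- *extended* if $\gamma=0$ on its spectrum and that spectrum is purely absolutely continuous;
- *critical* if $\gamma=0$ on its spectrum and that spectrum is purely singular continuous;
- *localized* if $\gamma>0$ on its spectrum and that spectrum is pure point with exponentially decaying eigenfunctions.

The spectral types refer to almost every $\theta$. An edge between two such intervals is *true* if $\Sigma$ accumulates at it from both sides. This excludes phases that are merely separated by a gap. The numbers in $\mathbb Z+\beta\mathbb Z$ are called gap labels.

***Results.–*** Our main result is that an AA chain with an energy-dependent coupling is exactly equivalent to an ordinary chain of the form (1).

**Theorem 1.** Let $\ell$ be a profile of class $\sigma>1$, and let $E_1,\dots,E_m$ be distinct points of $\Sigma_0$ at which $\ell$ vanishes. There are $\rho,C,s_0>0$ such that for every $0<s<s_0$ there is a chain (1) with

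$$\|t-1\|_{\sigma,\rho}+\|v-2\cos2\pi\theta\|_{\sigma,\rho}\le Cs\tag{3}$$

and the following property. There are an increasing bi-Lipschitz map $\varepsilon:\mathbb R\to\mathbb R$ with $\varepsilon(E_j)=E_j$, and continuous real matrices $Z$ with $\|Z-I\|\le Cs$, such that

$$T(E,\theta)=Z(E,\theta+\beta)\,A\big(\varepsilon(E),s\ell(E),\theta\big)\,Z(E,\theta)^{-1}\tag{4}$$

for all $E\in\Sigma$ and all $\theta$. Moreover:

(a) $\gamma(E)=\max\{s\ell(E),0\}$ for every $E\in\Sigma$.

(b) On $\{\ell<0\}$ the spectrum is purely absolutely continuous for almost every $\theta$.

(c) On $\{\ell=0\}$ the spectrum is purely singular continuous for every $\theta$. It has Hausdorff dimension at most $1/2$.

(d) On $\{\ell>0\}$ the spectrum is pure point for almost every $\theta$. The eigenfunction at $E$ decays at the rate $s\ell(E)$.

(e) $N(E_j)=N_0(E_j)$. If this number is not a gap label, then $\Sigma$ accumulates at $E_j$ from both sides.

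Equation (4) also identifies the critical states. Their two-site densities $|\psi_n|^2+|\psi_{n-1}|^2$ equal those of the critical AA chain up to a factor $1+O(s)$, uniformly in $n$. All multifractal exponents computed from these densities therefore agree.

**Corollary.** Choose $E_1<\dots<E_m$ such that no $N_0(E_j)$ is a gap label. Assign one of the words extended, critical or localized to each of the $m+1$ complementary intervals, with different words for neighbours. For every $\sigma>1$ and all small $s$, a chain satisfying (3) has exactly these phases. Its edges are true, lie at the energies $E_j$, and occur at the fillings $N_0(E_j)$.

*Proof.* The $E_j$ lie in $\Sigma_0\subset[-4,4]$. Put $E_0=-5$ and $E_{m+1}=5$. On $(E_j,E_{j+1})$ let $\ell$ be $-1$, $0$ or $+1$, according to the assigned word, times

$$\exp\big(-[(E-E_j)(E_{j+1}-E)]^{-1/(\sigma-1)}\big).$$

Set $\ell=0$ elsewhere. This is a profile of class $\sigma$, and Theorem 1 applies. ∎

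For example, take the fillings $1/4$, $1/2$ and $3/4$, which are never gap labels. The sequence extended, localized, critical, localized puts one ME and two AMEs, the edges of Ref. [7], into a single Hamiltonian. The sequence extended, localized, critical, extended contains all three possible kinds of edge. In both cases there is a true AME at $E=0$, and each interval holds exactly one quarter of the states.

Equation (3) cannot be strengthened to $\sigma=1$. In the next statement, the acceleration is the slope of the Lyapunov exponent in the imaginary part of the phase, divided by $2\pi$ [4].

**Theorem 2.** Let $t>0$ and $v$ be analytic, and let $E_c\in\Sigma$ have acceleration at most one. Then $E_c$ is not a true edge between a critical and a localized interval. For each $\rho>0$, the hypothesis holds at every $E_c\in\Sigma$ once $\|t-1\|_{1,\rho}+\|v-2\cos2\pi\theta\|_{1,\rho}$ is small enough.

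The construction behind Theorem 1 has three steps. First, we continue $\ell$ to complex energies so that its failure to be analytic decays very rapidly near the real axis. Second, we deform the energy variable to make the Floquet exponent analytic again. Third, we find a gauge transformation that makes the whole transfer matrix analytic. Liouville's theorem then forces this matrix to be linear in $E$, so it belongs to a nearest-neighbour Hamiltonian. The Supplemental Material contains the proofs.

***Conclusion.–*** MEs and AMEs can coexist inside one spectrum without divergences, hopping zeros or additional orbitals. Their order, their positions and the Lyapunov exponent between them can be prescribed exactly. Near the AA chain, true AMEs occur in every Gevrey class $\sigma>1$ and are absent in the analytic class.

The construction has three limitations. The amplitude $s$ is small, the hopping is weakly modulated, and $t$ and $v$ are given by fixed-point equations rather than in closed form. We do not settle whether true AMEs exist for a bounded potential with exactly uniform hopping at Diophantine frequency, or for analytic chains of higher acceleration.

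---

# Supplemental Material

Section A constructs the chain, Section B determines its spectral types, and Section C proves Theorem 2. We write $f^\pm(\theta)=f(\theta\pm\beta)$ and $\nu=1/(\sigma-1)$. The positive constants $C$ and $c$ may depend on $\beta,\sigma,\ell$ and the $E_j$. They do not depend on $s$ or on the distance $y$ from the real energy axis.

## A. Construction of the chain

### A1. Results used from the literature

The following facts hold for any chain (1) with continuous $t>0$ and $v$ [17].

**(S1)** $E\in\Sigma$ if and only if $H_\theta\psi=E\psi$ has a bounded nonzero solution for some $\theta$.

**(S2)** $N$ is continuous and takes gap labels as values outside $\Sigma$. The measure $dN$ is the phase average of the spectral measure of any one site. Also $N=1-2\,\mathrm{rot}$, where the rotation number $\mathrm{rot}$ is preserved by conjugacies homotopic to the identity.

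**(S3)** Spectrally almost every $E$ has a nonzero solution that is $O(1+|n|)$. The spectral measures are purely absolutely continuous on the set of energies at which all solutions are bounded.

For the AA chain with real $u$ we use four more.

**(F1)** The Lyapunov exponent is continuous in $z$ and equals $\max\{u,0\}$ on $\Sigma_u$. Duality gives $N_u(z)=N_{-u}(e^{-u}z)$ [18].

**(F2)** $\Sigma_0$ is a Cantor set of zero measure and Hausdorff dimension at most $1/2$ [19]. At $u=0$ there is no eigenvalue for any $\theta$ [20].

**(F3)** There is a full-measure set of phases, independent of $u$, on which the following holds for all $u>0$. Every nonzero solution that is $O(1+|n|)$ decays exponentially at the rate $u$ [21].

**(F4)** Let $\mathcal N$ be the full-measure set of $x\in[0,1]$ with $\inf_{k\in\mathbb Z}(1+|k|)^2\operatorname{dist}(x-k\beta,\mathbb Z)>0$. If $u<0$ and $N_u(z)\in\mathcal N$, then all solutions at energy $z$ are bounded [22,23].

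### A2. Continuation of the profile

**Lemma 1** (Dyn'kin [16]). A profile $\chi$ of class $\sigma$ extends to a compactly supported $C^1$ function on $\mathbb C$ such that $\chi(\bar E)=\overline{\chi(E)}$ and

$$|\bar\partial\chi(x+iy)|\le Ce^{-c|y|^{-\nu}} .$$

The extension vanishes unless $x\in\operatorname{supp}\chi$. If $\chi=1$ near a real point, the extension equals 1 in a complex neighbourhood of that point.

*Proof.* Let $\eta$ be a smooth even cutoff, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put

$$\chi(x+iy)=\sum_{n\ge0}\frac{\chi^{(n)}(x)}{n!}(iy)^n\,\eta\big(2M(n+1)^{\sigma-1}y\big).$$

The $n$th term and its first derivatives are $O((n+1)^C2^{-n})$. In $\bar\partial\chi$, consecutive terms cancel as long as their cutoffs equal 1. Only terms with $2M(n+2)^{\sigma-1}|y|\ge\frac12$ remain, which gives the bound. The other claims can be read from the formula. ∎

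To control the positions of the edges we add $m$ bumps inside gaps. Choose $m$ distinct bounded gaps of $\Sigma_0$ and put

$$G(z)=\int\frac{dN_0(x)}{z-x}.$$

In a gap, $G$ is the derivative of the Lyapunov exponent by the Thouless formula, and $G'<0$. The exponent vanishes at both ends of the gap by (F1). Hence $G$ has exactly one zero $c_i$ in the $i$th gap, and this zero is simple. It has no nonreal zeros.

Let $\chi_i$ be a profile of class $\sigma$, supported inside the $i$th gap and equal to 1 near $c_i$. Extend $\ell$ and the $\chi_i$ by Lemma 1. For $a\in\mathbb R^m$ define

$$U(E)=s\ell(E)+\sum_i a_i\chi_i(E),\qquad \delta=s+\sum_i|a_i| .$$

Fix a disc $D=\{|E|<R\}$ that contains all the supports. With $y=\operatorname{Im}E$,

$$|U|\le C\delta,\qquad|\operatorname{Im}U|\le C\delta|y|,\qquad|\bar\partial U|\le C\delta e^{-c|y|^{-\nu}}.\tag{5}$$

### A3. Floquet solutions at complex energy

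Put $w=z-2e^u\cos2\pi\theta$, and let $0<y\le R$. For a small fixed $\kappa>0$ we have $\operatorname{Im}w\ge y/8$ on

$$\mathcal O_y=\{|z|<R+2,\ \operatorname{Im}z>\tfrac y4,\ |u|<1,\ |\operatorname{Im}u|<2\kappa y,\ |\operatorname{Im}\theta|<2\kappa y\}.$$

We also use the smaller convex set

$$\mathcal O'_y=\{|z|\le R+1,\ \operatorname{Im}z\ge\tfrac y2,\ |u|\le\tfrac12,\ |\operatorname{Im}u|\le\kappa y,\ |\operatorname{Im}\theta|\le\kappa y\}.$$

**Lemma 2.** On the union of the $\mathcal O_y$ there are a holomorphic function $\Theta(z,u)$ and an invertible holomorphic matrix $\Psi(z,u,\theta)$, periodic in $\theta$, such that

$$A=\Psi^+\operatorname{diag}(e^{\Theta},e^{-\Theta})\,\Psi^{-1}.\tag{6}$$

Define

$$\mu=\Theta_u/\Theta_z,\qquad K=(\Psi_u-\mu\Psi_z)\Psi^{-1},$$

where subscripts denote derivatives. Then $\mu$, $\mu_z$, $\mu_u$ and $K$ are bounded by $Cy^{-C}$ on $\mathcal O'_y$. Moreover,

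$$\mu(z,0)=\frac1{2G(z)}-\frac z2.\tag{7}$$

*Proof.* Consider the tridiagonal operator with diagonal $w(\theta_n)$ and off-diagonal entries $-1$. Its imaginary part is at least $y/8$. Its restrictions to $n\ge0$ and to $n\le-1$ therefore have inverses of norm at most $8/y$. Let $r$ and $q$ be the diagonal entries of these inverses at $n=0$ and $n=-1$. They are holomorphic, have negative imaginary parts, and satisfy

$$1/r=w-r^+,\qquad 1/q^+=w-q .$$

Thus $r,q,1/r,1/q$ are all $O(1/y)$. Put

$$g=\frac1{w-r^+-q},\qquad P=\begin{pmatrix}1&r\\q&1\end{pmatrix}.$$

Since $\operatorname{Im}(1/g)\ge y/8$ and $|1/g|\le C/y$, we have $|g|\le8/y$ and $-\operatorname{Im}g\ge cy^3$. Direct computation gives

$$AP=P^+\operatorname{diag}(1/q^+,\,r),\qquad \det P=r/g,\qquad\det P^+=q^+/g.\tag{8}$$

In particular $P$ and $P^{-1}$ are $O(y^{-C})$.

Use principal logarithms. By (8), $\log r-\log g$ and $\log q-\log g^-$ are continuous logarithms of the same function. The means of $\log r$ and $\log q$ over $\theta$ therefore differ by an element of $2\pi i\mathbb Z$. Both have imaginary part in $(-\pi,0)$, so they are equal. Call the common value $-\Theta$.

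Let $h_1$ and $h_2$ be the zero-mean solutions of

$$h_1^+-h_1=-\log q^+-\Theta,\qquad h_2^+-h_2=\log r+\Theta .$$

The right sides have Fourier coefficients $O(y^{-1}e^{-4\pi\kappa y|k|})$. By the Diophantine condition, $h_1$ and $h_2$ are holomorphic on $\mathcal O_y$, and are $O(y^{-C})$ for $|\operatorname{Im}\theta|\le\frac32\kappa y$. By (8), the matrix $\Psi=P\operatorname{diag}(e^{h_1},e^{h_2})$ satisfies (6).

The matrix $\Psi$ itself may be exponentially large in $1/y$. However, the exponentials cancel in

$$\Psi_z\Psi^{-1}=P_zP^{-1}+P\operatorname{diag}(\partial_zh_1,\partial_zh_2)P^{-1},$$

and likewise in $\Psi_u\Psi^{-1}$. Cauchy's estimates bound both expressions by $Cy^{-C}$ on $\mathcal O'_y$. They also bound the first and second derivatives of $\Theta$.

It remains to bound $\Theta_z$ from below. Differentiating $1/r=w-r^+$ gives $-r_z/r=r(1-r_z^+)$. With $X=r_zq/\det P$, Eq. (8) turns this into

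$$-r_z/r=g+X-X^+ .$$

Hence $\Theta_z=\int_0^1g\,d\theta$, and $|\Theta_z|\ge cy^3$. This proves the stated bounds.

For real $u$ and $\theta$, these formulas hold for all $\operatorname{Im}z>0$, and $g$ is the diagonal Green function of the AA chain. Since $r\sim1/z$ at infinity, we obtain $\Theta(z,u)=\int\log(z-x)\,dN_u(x)$. Duality then gives

$$\Theta(z,u)=u+\Theta(e^{-u}z,-u).$$

Differentiating at $u=0$ yields $2\Theta_u=1-zG$, which is (7). ∎

For $\operatorname{Im}z<0$ we define $\Theta,\Psi,\mu,K$ by conjugating both the arguments and the values. Equations (6) and (7) and the bounds remain valid.

### A4. The energy map

For bounded $F$ supported in $D$, let

$$\mathcal CF(E)=\frac1\pi\int\frac{F(\zeta)}{E-\zeta}\,d^2\zeta .$$

Then $\bar\partial\,\mathcal CF=F$ and $\|\mathcal CF\|_\infty\le C\|F\|_\infty$. Also $\mathcal CF\in W^{1,p}_{\rm loc}$ for every finite $p$, which justifies the product and chain rules below.

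Suppose that $|F(\zeta)|\le L|\operatorname{Im}\zeta|$. For real $x$ we have $|\operatorname{Im}\zeta|\le|x-\zeta|$, so for every complex $E$,

$$|\mathcal CF(E)-\mathcal CF(x)|\le\frac{|E-x|}{\pi}\int_D\frac{L\,|\operatorname{Im}\zeta|\,d^2\zeta}{|E-\zeta|\,|x-\zeta|}\le CL|E-x|.\tag{9}$$

**Lemma 3.** For small $s$ one can choose $a=O(s)$ and a function $\varepsilon(E)=E+\xi(E)$ with the following properties.

1. $\xi(\bar E)=\overline{\xi(E)}$, $|\xi|\le Cs$ and $|\operatorname{Im}\xi|\le\frac12|\operatorname{Im}E|$.
2. $\xi=O(1/E)$ at infinity, and $\xi$ has Lipschitz constant $O(s)$ on $\mathbb R$.
3. $\bar\partial\varepsilon=-\mu(\varepsilon,U)\,\bar\partial U$. Consequently $\Theta(\varepsilon(E),U(E))$ is holomorphic in $D\setminus\mathbb R$.
4. $\varepsilon(E_j)=E_j$ for all $j$.

*Proof.* First let $a$ be arbitrary, with $\delta$ small. Let $\mathcal X$ be the set of continuous $\xi:\mathbb C\to\mathbb C$ such that

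$$\xi(\bar E)=\overline{\xi(E)},\qquad|\xi|\le1,\qquad|\operatorname{Im}\xi|\le\tfrac12|\operatorname{Im}E| .$$

It is complete in the supremum metric. If $E\in D$ and $y=\operatorname{Im}E>0$, then (5) puts $(E+\xi(E),U(E))$ in the range allowed by $\mathcal O'_y$. Define

$$F_\xi(E)=-\mu\big(E+\xi(E),U(E)\big)\,\bar\partial U(E),$$

with the value zero on $\mathbb R$ and outside $D$. The last bound in (5) absorbs every power of $1/|y|$. Lemma 2 therefore gives

$$|F_\xi|\le C\delta|y|,\qquad\|F_\xi-F_{\xi'}\|_\infty\le C\delta\|\xi-\xi'\|_\infty .$$

The function $\mathcal CF_\xi$ has the conjugation symmetry, so it is real on $\mathbb R$. By (9), $|\operatorname{Im}\mathcal CF_\xi|\le C\delta|y|$. Thus $\xi\mapsto\mathcal CF_\xi$ is a contraction of $\mathcal X$. Its fixed point depends continuously on $a$ and has properties 1–3, with $\delta$ in place of $s$.

We now choose $a$. The derivative bounds on $\mu$ give, uniformly in $E$,

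$$\xi=-\mathcal C[\mu(\cdot,0)\,\bar\partial U]+O(\delta^2).$$

By (7), $\mu(\cdot,0)$ is holomorphic near the support of the extended $\chi_i$, except for a simple pole at $c_i$. The residue there is $\varrho_i=1/(2G'(c_i))\neq0$. Therefore

$$Q_i(E)=\mu(E,0)\chi_i(E)-\frac{\varrho_i}{E-c_i}$$

is $C^1$, vanishes at infinity, and satisfies $\bar\partial Q_i=\mu(\cdot,0)\bar\partial\chi_i$. By Liouville's theorem, $Q_i=\mathcal C[\mu(\cdot,0)\bar\partial\chi_i]$. Since $\chi_i(E_j)=0$,

$$\xi(E_j)=\sum_i\frac{\varrho_i}{E_j-c_i}\,a_i+O(s+\delta^2).$$

The real matrix $\Gamma_{ji}=\varrho_i/(E_j-c_i)$ is a Cauchy matrix with rescaled columns, so it is invertible. Fix $C_1$ large and then take $s$ small. The continuous map

$$a\mapsto a-\Gamma^{-1}\big(\xi(E_j)\big)_{j=1}^m$$

sends the ball $|a|\le C_1s$ into itself. Brouwer's theorem gives a fixed point, at which all $\xi(E_j)$ vanish. ∎

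### A5. The gauge transformation and the Hamiltonian

A hat now denotes evaluation at $(z,u)=(\varepsilon(E),U(E))$. By Lemma 3, on $D\setminus\mathbb R$,

$$\Omega:=(\bar\partial\hat\Psi)\hat\Psi^{-1}=\hat K\,\bar\partial U .$$

Set $\Omega=0$ on $\mathbb R$ and outside $D$. Since $\bar\partial\hat\Theta=0$, differentiating (6) gives

$$\bar\partial\hat A=\Omega^+\hat A-\hat A\Omega.\tag{10}$$

Outside $D$ both sides vanish, so (10) holds almost everywhere in $\mathbb C$.

The matrix $\hat K$ is $O(|y|^{-C})$ on the strip $|\operatorname{Im}\theta|\le\kappa|y|$. Estimating its Fourier coefficients and using (5), we get

$$\|\Omega(E)\|_{\sigma,\rho}\le Cs\,|y|^{-C}e^{-c|y|^{-\nu}}\sum_ke^{\rho|k|^{1/\sigma}-2\pi\kappa|y||k|}.$$

Elementary maximization gives

$$\rho|k|^{1/\sigma}-\pi\kappa|y||k|\le C\rho^{\sigma\nu}|y|^{-\nu}.$$

Fix $\rho$ so small that $C\rho^{\sigma\nu}\le c/2$. Then $\|\Omega(E)\|_{\sigma,\rho}\le Cs$, and this norm tends to zero as $y\to0$. Hence $\Omega$ is continuous on $\mathbb C$, with values in the algebra of matrix functions of finite $\|\cdot\|_{\sigma,\rho}$ norm.

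For small $s$, the equation

$$Y=I-\mathcal C[Y\Omega]$$

has a unique bounded continuous solution in this algebra, given by its Neumann series. It satisfies

$$\sup_E\|Y-I\|_{\sigma,\rho}\le Cs,\qquad\bar\partial Y=-Y\Omega,\qquad Y=I+\frac{Y_1(\theta)}{E}+O(E^{-2}),$$

with $\|Y_1\|_{\sigma,\rho}\le Cs$. In particular $Y$ is invertible. Uniqueness gives $Y(\bar E,\theta)=\overline{Y(E,\theta)}$ for real $\theta$. Thus $Y$ is real for real $E$, and $Y_1$ is real.

For real $\theta$, define $B=Y^+\hat AY^{-1}$. It lies in $W^{1,p}_{\rm loc}(\mathbb C)$. By (10),

$$\bar\partial B=Y^+\big(-\Omega^+\hat A+\bar\partial\hat A+\hat A\Omega\big)Y^{-1}=0 .$$

So $B$ is entire in $E$.

At infinity $U=0$ and $\varepsilon=E+O(1/E)$. Write

$$Y_1=\begin{pmatrix}d&p-1\\ \tilde p-1&*\end{pmatrix}.$$

Expanding $B$ at infinity and applying Liouville's theorem gives the exact identity

$$B=\begin{pmatrix}E-v&-p\\ \tilde p^{\,+}&0\end{pmatrix},\qquad v=2\cos2\pi\theta+d-d^+ .$$

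Its determinant $p\tilde p^{\,+}$ is independent of $E$. It also equals $\det Y^+/\det Y$, which tends to 1 at infinity. Hence $\tilde p^{\,+}=1/p$.

Finally, put

$$t=\sqrt{p^+/p},\qquad S=\operatorname{diag}\big(p^{-1/2},(p^-)^{1/2}\big),\qquad Z=SY .$$

Because $\|p-1\|_{\sigma,\rho}\le Cs$, the square roots are given by convergent series in the algebra. This proves (3) and $\|Z-I\|\le Cs$. Multiplying out,

$$Z^+\hat AZ^{-1}=S^+BS^{-1}=\begin{pmatrix}(E-v)/t&-t^-/t\\1&0\end{pmatrix}=T(E,\theta).\tag{11}$$

This is the transfer matrix of (1), and (11) holds for every real $E$.

By (3), $H_\theta$ differs from the critical AA operator by $O(s)$ in norm. For small $s$, the spectrum $\Sigma$ therefore misses the supports of the $\chi_i$, so $U=s\ell$ on $\Sigma$. This proves (4). The map $\varepsilon$ is increasing and bi-Lipschitz on $\mathbb R$ by Lemma 3.

## B. Spectral types and edges

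Fix a real $E$ and a phase $\theta$. By (11), the formula

$$\begin{pmatrix}\psi_n\\\psi_{n-1}\end{pmatrix}=Z(E,\theta_n)\begin{pmatrix}\varphi_n\\\varphi_{n-1}\end{pmatrix}$$

is a bijection between solutions $\psi$ of (1) and solutions $\varphi$ of the AA chain at $(\varepsilon(E),U(E))$. It changes the norms of these vectors by a factor $1+O(s)$. Since $Z$ is close to the identity, (S1) and (S2) give

$$E\in\Sigma\iff\varepsilon(E)\in\Sigma_{U(E)},\qquad N(E)=N_{U(E)}(\varepsilon(E)).\tag{12}$$

*Part (a).* Conjugacy preserves the Lyapunov exponent. Apply (12) and (F1).

*Part (b).* Because $N$ is continuous, the set $\mathcal E=\{E:N(E)\notin\mathcal N\}$ has zero $dN$ measure. By (S2), for almost every $\theta$ it has zero spectral measure at every site. If $E\in\Sigma\setminus\mathcal E$ and $\ell(E)<0$, then all solutions are bounded, by (12) and (F4). Now apply (S3).

*Part (c).* By (12), $\Sigma\cap\{\ell=0\}\subset\varepsilon^{-1}(\Sigma_0)$. By (F2) and the bi-Lipschitz property, this set has zero measure and dimension at most $1/2$. It therefore carries no absolutely continuous spectrum. An eigenfunction at such an energy would give an eigenfunction of the critical AA chain, which (F2) excludes at every phase.

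*Part (d).* Take $\theta$ in the set given by (F3). By (S3), spectrally almost every $E$ with $\ell(E)>0$ has a nonzero solution that is $O(1+|n|)$. The corresponding $\varphi$ decays at the rate $s\ell(E)$, and so does $\psi$. The spectral measures on $\{\ell>0\}$ are thus carried by eigenvalues. The same argument applies to every eigenfunction in this region.

*Part (e).* We have $U(E_j)=0$ and $\varepsilon(E_j)=E_j$. Hence (12) gives $N(E_j)=N_0(E_j)$. If some one-sided open neighbourhood of $E_j$ contained no spectrum, $N$ would be a constant gap label there. By continuity, $N(E_j)$ would be a gap label too.

This completes the proof of Theorem 1. ∎

## C. Analytic chains

Use the transfer matrix of $(\psi_n,t(\theta_{n-1})\psi_{n-1})$, which is analytic and has determinant one. Let $\gamma(E,b)$ be its Lyapunov exponent at the phase $\theta+ib$. We need the following parts of the global theory [4].

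- The function $\gamma(E,b)$ is continuous. For real $E$ it is even, convex and piecewise linear in $b$, with slopes in $2\pi\mathbb Z$.
- The acceleration, which is the right slope at $b=0$ divided by $2\pi$, is upper semicontinuous in the cocycle.
- The cocycle at height $b$ is uniformly hyperbolic exactly when $\gamma(E,\cdot)$ is positive and affine near $b$. Near such a point, $\gamma$ is real analytic in $E$ and its slope in $b$ is constant.

It follows that a spectral energy of acceleration zero has $\gamma=0$. Such an energy is called subcritical. Subcritical cocycles are almost reducible [24], so by [23] their solutions are bounded whenever $N(E)\in\mathcal N$. The argument for part (b) then shows that the spectrum is purely absolutely continuous, for almost every $\theta$, on any interval whose spectral energies are all subcritical.

*Proof of Theorem 2.* Suppose that $E_c$ is a true edge between a critical and a localized interval. By continuity, $\gamma(E_c)=0$. The acceleration at $E_c$ cannot be zero, since all nearby spectral energies would then be subcritical and none could have $\gamma>0$. It is therefore one, and $\gamma(E_c,b)=2\pi b$ on some interval $[0,2b_0]$.

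For $E$ near $E_c$, the slope at $b_0$ is still $2\pi$, and

$$\Lambda(E)=\gamma(E,b_0)-2\pi b_0$$

is real analytic. Only the slopes $0$ and $2\pi$ are available on $[0,b_0]$, so on that interval

$$\gamma(E,b)=\max\{\gamma(E),\ \Lambda(E)+2\pi b\}.$$

Thus each nearby $E\in\Sigma$ is either subcritical or satisfies $\gamma(E)=\Lambda(E)$.

The localized side shows that $\Lambda$ is not identically zero. Being analytic, it has no zeros in a punctured neighbourhood of $E_c$. On the critical side $\gamma=0$, so every spectral energy there that is close to $E_c$ must be subcritical. This part of the spectrum is nonempty, because the edge is true, and it is absolutely continuous. That contradicts the definition of a critical interval.

Finally, the AA cocycle has acceleration at most one at every energy [4]. Closeness in $\|\cdot\|_{1,\rho}$ implies uniform closeness on a fixed complex strip. Upper semicontinuity and compactness of $[-5,5]$ therefore give the same bound on the whole spectrum of every sufficiently close analytic chain. ∎
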